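\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\Cset}{\mathbf{C}}
\newcommand{\Hset}{\mathbf{H}}
\newcommand{\Kset}{\mathbf{K}}
\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Zset}{\mathbf{Z}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homology of origamis by counting cells]{Homology of origamis by counting cells\\
(Homologie des origamis par comptage de cellules)}
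\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Origamis, induced representations, Euler characteristic,
Kontsevich-Zorich cocycle.}


\begin{abstract}
We give a short proof of the theorem of Matheus, Yoccoz and Zmiaikou which describes
the homology of an origami as a module over its automorphism group. Counting
equivariant functions on the cells shows that each multiplicity is the codimension of
the fixed space of one commutator matrix. No character is computed, and a single
determinant shows, for all origamis at once, that no multiplicity equals $1$. We also
derive the consequences for Lyapunov exponents.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Matheus, Yoccoz et Zmiaikou sur
l'homologie d'un origami vue comme module sur son groupe d'automorphismes. Chaque
multiplicit\'e est la codimension de l'espace fixe d'un seul commutateur, et un
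d\'eterminant montre qu'elle ne vaut jamais $1$. Nous retrouvons aussi les
cons\'equences pour les exposants de Lyapunov.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{origami} is a closed connected surface $M$ assembled from finitely many unit
squares, right sides being glued to left sides and top sides to bottom sides by
translations. It comes with a ramified covering $\pi:M\to\Tset^2=\Rset^2/\Zset^2$,
whose deck transformations form the \emph{automorphism group} $\Gamma$. This finite
group acts on the kernel $H_1^{(0)}(M)$ of $\pi_*:H_1(M)\to H_1(\Tset^2)$. The action
matters in dynamics, because it forces Lyapunov exponents of the Kontsevich-Zorich (KZ)
cocycle to coincide or to vanish.

\medskip

Matheus, Yoccoz and Zmiaikou \cite{MYZ} found the multiplicity in $H_1^{(0)}(M,\Cset)$
of every irreducible representation of $\Gamma$, and discovered that it is never $1$.
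Their proof reduces the problem, through two exact sequences, to the action of $\Gamma$
on the vertices of the squares. They then determine the stabilizers and the character of
this action, compute its scalar product with each irreducible character, and regroup
the result as a sum over the cycles of a permutation. To exclude the value $1$ they treat
regular, quasiregular and non-quasiregular origamis by separate arguments. Filip, Forni
and Matheus \cite[\S3.2]{FFM} later recovered the formula for regular origamis from the
Lefschetz fixed point theorem and Frobenius reciprocity. One may also apply to
$M\to M/\Gamma$ the formulas of Chevalley-Weil type \cite{CW}, \cite{Br}, \cite{KS},
which again give a sum of local terms.

\medskip

The aim of this note is to show that the character computation and the separation into
cases can both be omitted. The equivariant functions on the squares form an induced
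representation of the monodromy group, and the equivariant functions on the vertices are
the vectors of this representation fixed by one commutator. The Euler characteristic
then gives the multiplicity as a single codimension, in place of a sum.

\medskip

The plan is the following. In Section 2 we describe $M$, as in \cite{Zm} and \cite{MYZ},
by a finite group $G$, two generators $g_r,g_u$ and a subgroup $H$, and we list its
cells. One has $\Gamma=N/H$, where $N$ is the normalizer of $H$. We put
$c=g_rg_ug_r^{-1}g_u^{-1}$.

Section 3 contains the main result. Let $\rho_\alpha$ be a complex irreducible
representation of $\Gamma$, regarded also as a representation of $N$. Write
$\ell_\alpha$ for its multiplicity in $H_1^{(0)}(M,\Cset)$, and $\psi_\alpha$ for the
representation of $G$ that it induces.

\begin{theorem}\label{t.formula}
For every origami,
$$\ell_\alpha=\codim\Fix\psi_\alpha(c).$$
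In particular, $\ell_\alpha=\codim\Fix\rho_\alpha(c)$ when $M$ is regular, that is, when
$H=\{1\}$.
\end{theorem}

Written in coordinates, this is the general formula \cite[Theorem 3.3]{MYZ}; see
Corollary \ref{c.cycles}. The form above has the advantage that the next two statements
follow in a few lines.

\begin{theorem}\label{t.one}
No multiplicity $\ell_\alpha$ equals $1$.
\end{theorem}

\begin{theorem}\label{t.zero}
One has $\ell_\alpha=0$ if and only if $[G,G]$ is contained in the subgroup
$\ker\rho_\alpha$ of $N$. In particular, the trivial representation is absent from
$H_1^{(0)}(M,\Cset)$ (one then calls $M$ \emph{quasiregular}) if and only if $N$ is a
normal subgroup of $G$ with abelian quotient.
\end{theorem}

Section 4 deals with the KZ cocycle over the $SL(2,\Rset)$-orbit of $M$. Let $V_a$ be a
real irreducible $\Gamma$-module and $W_a\simeq V_a^{\ell_a}$ its isotypic component in
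$H_1^{(0)}(M,\Rset)$. Let $Sp(W_a)$ be the group of linear automorphisms of $W_a$ which
commute with $\Gamma$ and preserve the intersection form.

\begin{theorem}\label{t.lyap}
\begin{enumerate}
\item The Oseledets subspaces of $W_a$ are $\Gamma$-invariant, so their dimensions are
multiples of $\dim_\Rset V_a$.
\item If $V_a$ is of complex type, then $Sp(W_a)$ is a unitary group $U_\Cset(p,q)$, and
the exponent $0$ occurs in $W_a$ at least $|p-q|\dim_\Rset V_a$ times.
\item If $V_a$ is of quaternionic type and $\ell_a$ is odd, the exponent $0$ occurs in
$W_a$ at least $\dim_\Rset V_a$ times.
\end{enumerate}
\end{theorem}

These four theorems contain those with the same numbers in \cite{MYZ}. The quaternionic
case is worded differently because $Sp(W_a)$ was misidentified there; see the corrigendum
\cite{MYZ2} and Remark \ref{r.quat}. Section 5 gives two examples.

\medskip

Several ingredients are borrowed. Taking the Euler characteristic of an equivariant
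chain complex is a standard way to prove the Chevalley-Weil theorem (see
\cite[\S2]{GLLM}), and it amounts to formula (2.4) of \cite{MYZ}. Dimensions of cohomology
groups are expressed through codimensions of fixed spaces in Scott's work \cite{Sc}. The
representation $\psi_\alpha$ appears in \cite{MYZ}, at the end of the computation, and the
determinant argument is the one used there for regular origamis
\cite[Corollary 3.7]{MYZ}. Our contribution is to start from $\psi_\alpha$, which makes
the computation unnecessary and lets that argument apply to every origami. For Theorem
\ref{t.lyap} we claim no new idea: we use the isotropy argument of \cite{FMZ} and
\cite{MYZ}, with the classical skew-hermitian form on a multiplicity space in place of
normal forms. For item (3), see \cite{Fi}. No result of these papers is used in the proofs.

\section{Preliminaries}

\subsection{Origamis and their automorphisms}

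Let $\Sq$ be the set of squares of $M$. Passing to the right neighbor and to the upper
neighbor defines two permutations $s\mapsto sg_r$ and $s\mapsto sg_u$ of $\Sq$. They
generate a group $G$, acting on the right, and this action is transitive since $M$ is
connected. Hence $\Sq=H\backslash G$, where $H$ is the stabilizer of a chosen square.

An automorphism of $M$ is the same thing as a permutation of $\Sq$ commuting with $G$. It
is determined by the image $Hn$ of $H$, which can be any square whose stabilizer
$n^{-1}Hn$ equals $H$. Thus $\Gamma=N/H$, acting by $n.Hg=Hng$.

\subsection{Cells and homology}

The squares, their sides and their corners make $M$ a cell complex. We orient the edges
rightwards or upwards and the squares counterclockwise. The group $\Gamma$ preserves these
orientations.

\begin{lemma}\label{l.cells}
As $\Gamma$-sets, the faces, the edges and the vertices of $M$ are respectively
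$$\Sq,\qquad \Sq\sqcup\Sq,\qquad \Sq/\langle c\rangle .$$
\end{lemma}

\begin{proof}
Each edge is the bottom side or the left side of exactly one square. Each vertex $P$ is
the upper right corner of some square $s$. Turning around $P$ from $s$, we move right, up,
left and down, so the next square having $P$ as its upper right corner is $sc$. The
squares with this property therefore form one orbit of $\langle c\rangle$. Automorphisms
respect these identifications, since they are translations on each square.
\end{proof}

Take coefficients in a subfield $\Kset$ of $\Cset$. The sum $\sigma$ of the horizontal
edges and the sum $\zeta$ of the vertical edges are $\Gamma$-invariant cycles, and $\pi_*$
sends them to a basis of $H_1(\Tset^2,\Kset)$. Hence
\begin{equation}\label{e.split}
H_1(M,\Kset)=\Kset\sigma\oplus\Kset\zeta\oplus H_1^{(0)}(M,\Kset).
\end{equation}

\section{Structure of the $\Gamma$-module $H_1^{(0)}(M)$}

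\subsection{The multiplicities}

Let $V_\alpha$ be the space of $\rho_\alpha$, and let $F$ be the space of
$\Gamma$-equivariant maps $f:\Sq\to V_\alpha$. Viewing them as functions on $G$, we have
$$F=\{f:G\to V_\alpha \mid f(ng)=\rho_\alpha(n)f(g)\ \text{ for all } n\in N,\ g\in G\}.$$
With the action $(\psi_\alpha(x)f)(g)=f(gx)$, this is by definition the induced
representation $\psi_\alpha$. An element of $F$ is given by arbitrary values on a system
of representatives of the classes $Ng$.

\begin{proof}[Proof of Theorem \ref{t.formula}]
By the theorems of Maschke and Schur, the multiplicity of $V_\alpha$ in a complex
$\Gamma$-module $Y$ is $m(Y)=\dim\Hom_\Gamma(Y,V_\alpha)$, and it is additive in short
exact sequences. If $\Gamma$ permutes a basis of $Y$, then $\Hom_\Gamma(Y,V_\alpha)$ is the
space of equivariant maps from this basis to $V_\alpha$. For the cellular chain groups
$C_i$ of $M$, Lemma \ref{l.cells} thus gives
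$$m(C_2)=\dim F,\qquad m(C_1)=2\dim F,\qquad m(C_0)=\dim\Fix\psi_\alpha(c).$$
The modules $H_0$ and $H_2$ are trivial lines, as are $\Cset\sigma$ and $\Cset\zeta$ in
\eqref{e.split}. By the Euler-Poincar\'e formula for the additive function $m$,
\begin{align*}
\ell_\alpha&=m(H_1)-m(H_0)-m(H_2)\\
&=m(C_1)-m(C_0)-m(C_2)=\dim F-\dim\Fix\psi_\alpha(c).
\end{align*}
If $H=\{1\}$, then $N=G$ and $f\mapsto f(1)$ identifies $\psi_\alpha$ with $\rho_\alpha$.
\end{proof}

\subsection{The values $1$ and $0$}

\begin{proof}[Proof of Theorem \ref{t.one}]
The operator $\psi_\alpha(c)$ has finite order, so it is diagonalizable. Thus $\ell_\alpha$
is the number of its eigenvalues different from $1$, counted with multiplicity. It is also
a commutator, so the product of these eigenvalues is $1$. Hence there cannot be exactly
one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.zero}]
By Theorem \ref{t.formula}, $\ell_\alpha=0$ means that $\psi_\alpha(g_r)$ and
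$\psi_\alpha(g_u)$ commute, that is, $[G,G]\subset\ker\psi_\alpha$. Now $\psi_\alpha(x)=1$
if and only if $f(gxg^{-1}\cdot g)=f(g)$ for all $f\in F$ and $g\in G$. Since the values of
$f$ on representatives are arbitrary, this says that every conjugate $gxg^{-1}$ lies in $N$
and acts trivially on $V_\alpha$. As $[G,G]$ is normal, the first assertion follows. For
the trivial representation the condition reads $[G,G]\subset N$, which is the second
assertion.
\end{proof}

\subsection{The formula in coordinates}

For each cycle $C$ of the permutation $Ng\mapsto Ngc$ of $N\backslash G$, let $n_C$ be its
length, choose a class $Ng_C$ in $C$, and put $\gamma_C=g_Cc^{n_C}g_C^{-1}\in N$. Let
$\ell_0$ be the multiplicity of the trivial representation. The next statement gives
Theorem 3.3 and Corollary 3.4 of \cite{MYZ}.

\begin{corollary}\label{c.cycles}
One has
$$\ell_\alpha=[G:N]\dim V_\alpha-\sum_C\dim\Fix\rho_\alpha(\gamma_C)
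\ \geq\ \ell_0\dim V_\alpha .$$
\end{corollary}

\begin{proof}
Take as representatives the elements $g_Cc^j$, $0\leq j<n_C$. An element $f\in F$ is fixed
by $\psi_\alpha(c)$ if and only if, for every $C$,
$$f(g_C)=f(g_Cc)=\dots=f(g_Cc^{n_C}).$$
The last term is $\rho_\alpha(\gamma_C)f(g_C)$. Hence
$\Fix\psi_\alpha(c)\simeq\bigoplus_C\Fix\rho_\alpha(\gamma_C)$, which gives the equality.
In particular $\ell_0$ is $[G:N]$ minus the number of cycles. The inequality follows, as
each term of the sum is at most $\dim V_\alpha$.
\end{proof}

\begin{remark}
Over any subfield $\Kset$ of $\Cset$, Lemma \ref{l.cells} gives $C_1\simeq C_2\oplus C_2$
and $C_0\simeq C_2/C_2(c-1)$. The same Euler characteristic, taken for each
$\Kset$-irreducible module, shows that $H_1^{(0)}(M,\Kset)$ is isomorphic to the image of
$c-1$ on $\Kset^{\Sq}$.
\end{remark}

\subsection{Real coefficients}

This subsection is needed only for Theorem \ref{t.lyap}. Write $\{.,.\}$ for the
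intersection form. The cycles $\sigma,\zeta$ are homologous to the full preimages of a
horizontal and a vertical circle of $\Tset^2$, so they are orthogonal to $\ker\pi_*$.
Distinct components $W_a$ are orthogonal by Schur's lemma, because real representations of
$\Gamma$ are self-dual. In view of \eqref{e.split}, the form is nondegenerate on each $W_a$.

The algebra $D=\End_\Gamma(V_a)$ is $\Rset$, $\Cset$ or $\Hset$, and this defines the
\emph{type} of $V_a$ (see \cite[\S13.2]{Se}). Fix a $\Gamma$-invariant scalar product
$\langle.,.\rangle$ on $V_a$. The adjoint of $d\in D$ is its usual conjugate $\bar d$.
Indeed, a symmetric element of $D$ has a real eigenvalue and is therefore a real scalar,
while an antisymmetric one has a real nonpositive square and is therefore purely imaginary.

The space $L=\Hom_\Gamma(V_a,W_a)$ is a right $D$-vector space of dimension $\ell_a$.
Composition identifies $\End_\Gamma(W_a)$ with $\End_D(L)$, both being the algebra of
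$\ell_a\times\ell_a$ matrices over $D$.

\begin{proposition}\label{p.form}
The group $Sp(W_a)$ is the isometry group of a nondegenerate skew-hermitian form on $L$.
If $D=\Cset$, then $Sp(W_a)\simeq U_\Cset(p,q)$ with $p+q=\ell_a$, and every isotropic
submodule $Y\simeq V_a^k$ of $W_a$ satisfies $k\leq\min(p,q)$.
\end{proposition}

\begin{proof}
For $\phi,\phi'\in L$, define an endomorphism $\Omega(\phi,\phi')$ of $V_a$ by
$$\{\phi v,\phi'w\}=\langle v,\Omega(\phi,\phi')w\rangle\qquad(v,w\in V_a).$$
It lies in $D$ because both forms are $\Gamma$-invariant. The definition gives
$$\Omega(\phi d,\phi'd')=\bar d\,\Omega(\phi,\phi')\,d',\qquad
\Omega(\phi',\phi)=-\overline{\Omega(\phi,\phi')}.$$
The vectors $\phi v$ span $W_a$. Hence $\Omega$ is nondegenerate, and an element of
$\End_\Gamma(W_a)$ preserves $\{.,.\}$ if and only if it preserves $\Omega$.

If $D=\Cset$, the form $i\Omega$ is hermitian; let $(p,q)$ be its signature. The subspace
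$\Hom_\Gamma(V_a,Y)$ of $L$ is totally isotropic of dimension $k$, so $k\leq\min(p,q)$.
\end{proof}

The number $|p-q|$ depends only on the Lie group $U_\Cset(p,q)$, since this group has
dimension $(p+q)^2$ and its maximal compact subgroups have dimension $p^2+q^2$.

\section{Affine maps and Lyapunov exponents}

\subsection{The Oseledets subspaces}

An \emph{affine map} of $M$ is a homeomorphism lifting an element of $SL(2,\Zset)$ acting
on $\Tset^2$. The elements which lift form a subgroup $SL(M)$ of finite index, and the lifts
of the identity form $\Gamma$. Thus affine maps normalize $\Gamma$ and permute the $W_a$.
They also preserve the intersection form.

Over a suitable finite connected cover $X$ of $SL(2,\Rset)/SL(M)$, each $W_a$ defines a
flat bundle whose monodromy is given by affine maps. The KZ cocycle is the parallel
transport along the flow $\mathrm{diag}(e^t,e^{-t})$. For almost every $x\in X$ with
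respect to Haar measure, there are times $(t_n)_{n\in\Zset}$, tending to $\pm\infty$ as
$n\to\pm\infty$, at which the orbit of $x$ is back in a fixed small ball around $x$. In a
flat trivialization over this ball, the cocycle at time $t_n$ is the action of an affine map
$A_n$. The Oseledets decomposition \cite{Os} at $x$ is the splitting
$W_a=\bigoplus_\theta W_a(\theta,x)$ in which a nonzero vector $v\in W_a$ belongs to
$W_a(\theta,x)$ if and only if
\begin{equation}\label{e.osel}
\lim_{n\to\pm\infty}\frac1{t_n}\log\|A_nv\|=\theta .
\end{equation}
The multiplicity of $\theta$ in $W_a$ is the dimension of $W_a(\theta,x)$. Any norm on
$H_1(M,\Rset)$ may be used in \eqref{e.osel}, and we take one which is $\Gamma$-invariant.

\subsection{Multiplicities of the exponents}

\begin{proof}[Proof of Theorem \ref{t.lyap}]
For $\gamma\in\Gamma$ we have $A_n\gamma A_n^{-1}\in\Gamma$, hence
$\|A_n\gamma v\|=\|A_nv\|$. By \eqref{e.osel}, each $W_a(\theta,x)$ is a submodule of $W_a$,
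and so a direct sum of copies of $V_a$. This proves (1).

Let $W^+\simeq V_a^{k_+}$ and $W^-\simeq V_a^{k_-}$ be the sums of the $W_a(\theta,x)$ with
$\theta>0$ and with $\theta<0$. The exponent $0$ has multiplicity
$(\ell_a-k_+-k_-)\dim_\Rset V_a$. For $v,w\in W^\pm$, the number $\{v,w\}=\{A_nv,A_nw\}$
tends to $0$ as $n\to\mp\infty$. Thus $W^+$ and $W^-$ are isotropic.

In the complex case, Proposition \ref{p.form} gives $k_\pm\leq\min(p,q)$, whence
$\ell_a-k_+-k_-\geq|p-q|$. This proves (2). In all cases $2k_\pm\leq\ell_a$, because $W_a$
is symplectic. If $\ell_a$ is odd, it follows that $\ell_a-k_+-k_-\geq1$, which proves (3).
\end{proof}

\begin{remark}\label{r.quat}
In \cite[Theorem 1.4]{MYZ}, the bound $|p-q|\dim_\Rset V_a$ is also stated for quaternionic
$V_a$, under the hypothesis that $Sp(W_a)$ is a unitary group of signature $(p,q)$. Our
formulation loses nothing. Suppose $W_a\neq0$. By Proposition \ref{p.form}, $Sp(W_a)$ is
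the isometry group of a quaternionic \emph{skew}-hermitian form. This is the classical group
$SO^*(2\ell_a)$, a real form of $SO(2\ell_a,\Cset)$. Its dimension $\binom{2\ell_a}{2}$ never
equals the dimension $\binom{2(p+q)+1}{2}$ of $U_\Hset(p,q)$. It is semisimple for
$\ell_a\geq2$, so it can be a group $U_\Cset(p,q)$ only when $\ell_a=p+q=1$, and then the
bound is item (3).
\end{remark}

\section{Examples}

\subsection{A quasiregular family}

The following origamis, from \cite[\S5.1]{MYZ}, show why the determinant has to be taken in
$\psi_\alpha$ rather than in $\rho_\alpha$. For $n\geq2$, let $G$ be generated by the
permutations $g_r=(1,2,\dots,2n)$ and $g_u=(2,4)$. It consists of the permutations which
preserve or exchange the sets of even and odd numbers. Let $H$ be the subgroup fixing every
even number. Then $N$ is the subgroup of index $2$ which preserves parity, and
$\Gamma\simeq S_n$.

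Every conjugate of $c$ is the product of a transposition of two even numbers and a
transposition of two odd numbers. It lies in $N$ and maps to a transposition $\tau$ of
$\Gamma$. Hence $\psi_\alpha(c)$ is conjugate to $\rho_\alpha(\tau)\oplus\rho_\alpha(\tau)$,
and $\ell_\alpha=2\codim\Fix\rho_\alpha(\tau)$. In the standard representation of $S_n$,
$\rho_\alpha(c)$ is a reflection, of determinant $-1$, whereas $\psi_\alpha(c)$ has the
eigenvalue $-1$ twice and $\ell_\alpha=2$.

\subsection{The quaternion origami}

Take $G=\{\pm1,\pm i,\pm j,\pm k\}$, $g_r=i$, $g_u=j$ and $H=\{1\}$, so that $c=-1$. By
Theorem \ref{t.formula}, the four representations of dimension $1$ are absent from
$H_1^{(0)}(M,\Cset)$, and the irreducible representation of dimension $2$ occurs twice. Thus
$H_1^{(0)}(M,\Rset)$ is one copy of the quaternionic module $\Hset$. By Theorem
\ref{t.lyap}(3), its four exponents vanish, which is a result of Forni \cite{Fo}.

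\end{document}
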